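# A SHORT PROOF OF THE CHARACTERIZATION OF QUASI-CONVEX FANS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fieseler's note [7] characterizes the fans whose minimal extension sheaf has a free module of global sections. We prove it using Nakayama's lemma and elementary homology. A single induction, in which the cellular complex is divided by a generic linear form, gives both implications between exactness and freeness. The Poincaré duality theorem of the same note then follows by computing the degree of a determinant.

## 1. Minimal Extension Sheaves and Quasi-Convex Fans

In this section we fix the notation, state the theorem, and compare our proof with the earlier ones.

Let $\Delta$ be a fan in an $n$-dimensional real vector space $V$, with zero cone $o$. We write $A$ and $A_\sigma$ for the algebras of polynomial functions on $V$ and on the span $V_\sigma$ of a cone $\sigma$, with linear forms in degree 2. For a graded $A$-module $M$, put $\overline M=M/A^{>0}M$. Homology has real coefficients.

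A sheaf $\mathcal E$ on $\Delta$ is a family of graded $A_\sigma$-modules $E_\sigma$ with compatible restriction maps to faces. Its sections over a subfan $\Lambda$ are the compatible families; they form an $A$-module $E_\Lambda$. The fan of proper faces of $\sigma$ is denoted $\partial\sigma$.

**Definition:** *We call $\mathcal E$ a minimal extension sheaf if $E_o=\mathbf R$, each $E_\sigma$ is a graded free $A_\sigma$-module, and restriction induces an isomorphism $\overline E_\sigma\cong\overline E_{\partial\sigma}$ for all $\sigma\ne o$. The fan is quasi-convex if $E_\Delta$ is free over $A$.*

By Nakayama's lemma and induction on $\dim\sigma$, each $E_\sigma$ is finitely generated, lives in even degrees $\ge0$, and maps onto $E_{\partial\sigma}$. Hence $\mathcal E$ is *flabby*: a section over a subfan extends to $\Delta$, one cone at a time. Put
$$K_\sigma:=\ker(E_\sigma\to E_{\partial\sigma}),\qquad K_o:=E_o .$$
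Every $K_\sigma$ is non-zero. Indeed, the free module $E_\sigma$ maps onto $E_o\neq0$, and the product of the equations of the facets of $\sigma$ multiplies it into $K_\sigma$. For a maximal cone, $K_\sigma$ embeds into $E_\Delta$, so a quasi-convex fan is purely $n$-dimensional.

From now on, let $\Delta$ be purely $n$-dimensional. The $(n-1)$-cones lying in only one $n$-cone generate the subfan $\partial\Delta$, whose support is the frontier of $|\Delta|$. The cones outside $\partial\Delta$ are called *interior*. Orient all cones, the $n$-dimensional ones like $V$, and form the complex
$$C:\quad 0\to C_{n+1}\to C_n\to\dots\to C_0\to0,\qquad C_{n+1}=E_\Delta,\quad C_k=\bigoplus_{\tau\text{ interior},\ \dim\tau=k}E_\tau\quad(k\le n).$$
The first map is restriction, and the others are restrictions to facets, multiplied by the incidence numbers. This is the augmented cellular complex $\tilde C^\bullet(\Delta,\partial\Delta;\mathcal E)$ of [7], indexed by dimension instead of codimension.

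**Theorem** ([7, §3])**:** *For a minimal extension sheaf $\mathcal E$ on a purely $n$-dimensional fan $\Delta$, these conditions are equivalent:*

i) *The complex $C$ is exact.*

ii) *The $A$-module $E_\Delta$ is free.*

iii) *The space $|\partial\Delta|$ is a real homology manifold (without boundary, possibly empty).*

*If $\Delta$ is rational, with toric variety $X_\Delta$, they are also equivalent to:*

iv) $IH^{\rm odd}(X_\Delta)=0$.

The published proof is due to Barthel, Brasselet, Fieseler and Kaup [3, §4]. It treats the two implications between i) and ii) separately, using Tor and an estimate for the supports of the cohomology modules, and it reaches iii) through topological duality. Bressler and Lunts [6] treat complete fans by means of Ext. Parallel criteria are known for splines [8] and for the Atiyah–Bredon sequence, where the proof in [1, §3] uses depth and localization.

From [3] we keep two ideas: splitting a flabby sheaf over $\mathbf R$, and choosing generic coordinates. The simplification lies in the Link Lemma and the Freeness Lemma below. They need no derived functors, depth, localization, dimension theory or duality theorems.

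## 2. Reduction to Links

We split $C$ into complexes of finite-dimensional vector spaces and deduce the equivalence of i) and iii).

For a cone $\sigma$, let $D(\sigma)$ be the following complex of vector spaces. Its basis consists of the interior cones $\tau\succeq\sigma$, placed in degree $\dim\tau$, and of a symbol $*$ in degree $n+1$. The boundary of $*$ is the sum of the $n$-cones containing $\sigma$, and the other boundaries are given by the incidence numbers.

**Splitting Lemma:** *The module $H_k(C)$ has a filtration by $A$-submodules with successive quotients*
$$\bigoplus_{\dim\sigma=d}K_\sigma\otimes_{\mathbf R}H_k(D(\sigma)),\qquad 0\le d\le n .$$

*Proof.* By flabbiness, there is a graded $\mathbf R$-linear map $s_\sigma:K_\sigma\to E_\Delta$ such that $s_\sigma(u)$ equals $u$ on $\sigma$ and vanishes on all cones not containing $\sigma$. If $\sigma$ is maximal in a subfan $\Lambda$, then $K_\sigma$ is the kernel of $E_\Lambda\to E_{\Lambda\setminus\{\sigma\}}$. By induction on the number of cones, the maps $s_\sigma$ therefore give isomorphisms of graded vector spaces
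$$E_\Lambda\cong\bigoplus_{\sigma\in\Lambda}K_\sigma ,\tag{1}$$
under which restrictions become projections. Applying (1) to each term of $C$, we get
$$C\cong\bigoplus_{\sigma\in\Delta} K_\sigma\otimes D(\sigma).$$
The partial sum over $\dim\sigma\ge d$ consists of the sections vanishing on all cones of dimension $<d$, so it is a complex of $A$-modules. On the successive quotients, $A$ acts through its action on the $K_\sigma$. This filtration splits over $\mathbf R$, and hence passes to homology. ∎

**Link Lemma:**

a) *We have $H_k(D(\sigma))=0$ for $k\le\dim\sigma+1$.*

b) *All the complexes $D(\sigma)$ are exact if and only if $|\partial\Delta|$ is a real homology manifold.*

*Proof.* Let $d=\dim\sigma$, and let $S$ be the unit sphere of $V/V_\sigma$, of dimension $m=n-d-1$. The cones $\tau\succ\sigma$ cut out the cells of a complex $L=L_\sigma\subset S$, the *link* of $\sigma$. If $\sigma$ is interior, then $L=S$. In that case $D(\sigma)$ is the augmented chain complex of a sphere with its fundamental class killed by $*$, so it is exact.

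Now let $\sigma\in\partial\Delta$. Then $\emptyset\ne L\ne S$, and the cones of $\partial\Delta$ cut out the frontier $\partial L$ of $L$. The group $H_{j+d+1}(D(\sigma))$ is $H_j(L,\partial L)$, taken modulo the fundamental class $[L]\ne0$ when $j=m$.

The collapsing map $L\to L/\partial L$ extends to $S$, and the inclusion $L\to S$ is null-homotopic. So the maps $\tilde H_j(L)\to H_j(L,\partial L)$ vanish. With the convention $\tilde H_{-1}(\emptyset)=\mathbf R$, we obtain exact sequences
$$0\to H_j(L,\partial L)\to\tilde H_{j-1}(\partial L)\to\tilde H_{j-1}(L)\to0. \tag{2}$$

a) Only $k=d+1$, that is $j=0$, needs an argument. If $m=0$, then $L$ is a point and $[L]$ spans $H_0(L,\partial L)$. If $m>0$, then $S$ is connected, so $\partial L\neq\emptyset$, and (2) gives $H_0(L,\partial L)=0$.

b) Near a point in the relative interior of $\sigma$, the space $|\partial\Delta|$ is the product of $V_\sigma$ and the open cone over $\partial L$. Hence it is a homology manifold if and only if, for every $\sigma\in\partial\Delta$, the space $\partial L$ has the homology of an $(m-1)$-sphere. By (2), this means that $D(\sigma)$ is exact and $L_\sigma$ is acyclic.

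It remains to show that the exactness of all $D(\sigma)$ already makes $L_\rho$ acyclic for each $\rho\in\partial\Delta$. We use a double complex in the manner of Zeeman's dihomology. Its columns form $\bigoplus_{\sigma\succeq\rho}D(\sigma)$. Its horizontal maps are the projections $D(\sigma)\to D(\sigma')$, for $\sigma$ a facet of $\sigma'$, multiplied by the incidence numbers.

The columns are exact. The horizontal complex belonging to an interior cone $\tau$ is indexed by $\rho\preceq\sigma\preceq\tau$. Since $\tau\ne\rho$, it is the augmented cochain complex of a closed cell, and is exact. So the one remaining row, which belongs to $*$, is exact too. That row is the augmented cochain complex of $L_\rho$. ∎

Since every $K_\sigma$ is non-zero, the two lemmas prove **i) ⇔ iii)**.

## 3. Exactness and Freeness

We now compare i) with ii), and ii) with iv). The following consequence of Nakayama's lemma is used in both cases.

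**(F)** *If a non-zero linear form $x$ acts injectively on a finitely generated graded $A$-module $M$, then $M$ is free over $A$ if and only if $M/xM$ is free over $A/xA$.*

For the non-trivial direction, lift a homogeneous basis of $M/xM$. The lifts generate $M$, and their module of relations $Z$ satisfies $Z=xZ$, so $Z=0$.

The next statement is an elementary relative of the acyclicity lemma of Peskine and Szpiro. Write $A=\mathbf R[x_1,\dots,x_n]$ and $R_k=\mathbf R[x_1,\dots,x_k]$.

**Freeness Lemma:** *Let $0\to C_{n+1}\to C_n\to\dots\to C_1$ be a complex of finitely generated graded $A$-modules, with homology $H_k$ for $k\ge2$. Assume that $C_k$ is free over $R_k$ for $1\le k\le n$, and that $H_k$ is finitely generated over $R_{k-2}$ for $2\le k\le n+1$. Then $C_{n+1}$ is free over $A$ if and only if $H_k=0$ for all $k\geq2$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The form $x=x_1$ is injective on $C_1,\dots,C_n$. Either of the two conditions makes it injective on $C_{n+1}$, so we may assume this. Then $C'=C/xC$ has exact sequences
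$$0\to H_k/xH_k\to H_k(C')\to\ker(x|H_{k-1})\to0\qquad(k\ge3).$$
They show that $H_k(C')$ is finitely generated over $R_{k-2}/(x)$. Also, $C'_k$ is free over $R_k/(x)$ for $k\le n$. So $0\to C'_{n+1}\to\dots\to C'_2$, with indices lowered by one, satisfies the hypotheses over $\mathbf R[x_2,\dots,x_n]$.

By (F) and induction, $C_{n+1}$ is free if and only if $H_k(C')=0$ for all $k\ge3$. This says that $x$ is surjective on $H_k$ for $k\ge3$ and injective on $H_k$ for $k\ge2$. By Nakayama's lemma, the surjectivity means that $H_k=0$ for $k\ge3$. Since $H_2$ is graded and finite-dimensional, the injectivity then means that $H_2=0$. ∎

*Proof of* **i) ⇔ ii)**. Choose the coordinates generically, so that restriction $R_k\to A_\sigma$ is an isomorphism for every $k$ and every $k$-cone $\sigma$. Then $C_k$ is free over $R_k$ for $k\le n$, and $K_\sigma$ is finitely generated over $R_{\dim\sigma}$. By the Splitting Lemma and part a) of the Link Lemma, only cones of dimension $\le k-2$ contribute to $H_k(C)$. Hence $H_0(C)=H_1(C)=0$, and $H_k(C)$ is finitely generated over $R_{k-2}$ for $k\geq 2$. The Freeness Lemma applies. ∎

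*Proof of* **ii) ⇔ iv)**. Let $T$ be the torus of $X_\Delta$, so that $A=H^\bullet(BT)$. By the Main Theorem of [2], $\Lambda\mapsto IH^\bullet_T(X_\Lambda)$ is a minimal extension sheaf. Since ii) is equivalent to iii), which does not involve $\mathcal E$, we may take this sheaf for $\mathcal E$.

The rest is the usual Gysin argument. Let $\chi_1,\dots,\chi_n$ be a basis of characters, let $T_k$ be the common kernel of the first $k$, and put $I_k=IH^\bullet_{T_k}(X_\Delta)$. Thus $I_0=E_\Delta$ is even, and $I_n=IH^\bullet(X_\Delta)$. The Gysin sequences read
$$\cdots\to I_{k-1}^{j-2}\xrightarrow{\ \chi_k\ }I_{k-1}^{j}\to I_k^j\to I_{k-1}^{j-1}\xrightarrow{\ \chi_k\ }I_{k-1}^{j+1}\to\cdots .$$
If $I_k$ is even, then $\chi_k$ is surjective on the odd part of $I_{k-1}$, which therefore vanishes. If $I_{k-1}$ is even, then the even and odd parts of $I_k$ are the cokernel and the kernel of $\chi_k$. Hence $I_n$ is even if and only if each $\chi_k$ is injective on $E_\Delta/(\chi_1,\dots,\chi_{k-1})E_\Delta$. By (F), this holds if and only if $E_\Delta$ is free. ∎

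This completes the proof of the Theorem.

**Remark:** We have used only that the sheaf is flabby and even, with finitely generated free stalks and $E_o\ne0$. For $IH^\bullet_T$, these properties can also be obtained without the Main Theorem of [2]. By the equivariant decomposition theorem [5], $IH_T^\bullet$ is a direct summand of the presheaf given by the equivariant cohomology of a toric resolution. That presheaf is the flabby sheaf of piecewise polynomials on the corresponding smooth subdivision. Its sections over a subdivided cone are free by iii) ⇒ ii), and these properties pass to direct summands.

For a complete fan, $\partial\Delta$ is empty, so $C$ is exact. This is the conjecture of Bernstein and Lunts [5, 15.9]. We also recover the relative statement of [7].

**Corollary:** *If $\Delta$ is quasi-convex, then $E_{(\Delta,\partial\Delta)}:=\ker(E_\Delta\to E_{\partial\Delta})$ is free over $A$.*

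*Proof.* Form the cellular complex of *all* cones, with $E_{(\Delta,\partial\Delta)}$ in degree $n+1$. By (1), it is a sum of tensor products of the $K_\sigma$ with $D(\sigma)$ for interior $\sigma$, and with the augmented chain complex of $L_\sigma$ for $\sigma\in\partial\Delta$. These were shown to be exact in section 2, so the Freeness Lemma applies. ∎

## 4. Poincaré Duality

As an application, we prove the duality theorem of [7]. Earlier proofs are in [3, Theorem 6.3], and in [6] and [4], which construct a duality functor on sheaves. Our step for a single cone is the one in [3]. The passage to a general fan uses the familiar fact that a non-zero determinant of degree zero is a unit.

**Definition:** *An intersection product is a family of graded $A_\sigma$-bilinear maps $E_\sigma\times E_\sigma\to E_\sigma$ that is compatible with restriction and is the multiplication on $E_o=\mathbf R$.*

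Such products exist. Inductively, the map from the free module $E_\sigma\otimes_{A_\sigma}E_\sigma$ to $E_{\partial\sigma}$ lifts to $E_\sigma$. We write $h_M(t)$ for the Hilbert series of a graded module $M$, and $P_M(t)$ for that of $\overline M$.

**Poincaré Duality Theorem:** *Let $\Delta$ be quasi-convex, and put $M=E_\Delta$ and $N=E_{(\Delta,\partial\Delta)}$.*

a) *We have $P_N(t)=t^{2n}P_M(t^{-1})$. Up to a scalar, there is exactly one non-zero $A$-linear map $e:N\to A$ of degree $-2n$.*

b) *For every intersection product, $(f,g)\mapsto e(fg)$ is a perfect pairing $M\times N\to A$, and it induces a perfect pairing $\overline M\times\overline N\to\mathbf R$.*

*Proof.* The modules $M$ and $N$ are free, so the two assertions in b) are equivalent. For $\sigma\ne o$, minimality gives $K_\sigma^0=0$, so $M^0=\mathbf R$ by (1). The formula in a) thus implies that $\overline N$ has top degree $2n$ and is one-dimensional there. This gives the existence and uniqueness of $e$. We proceed by induction on $n$, the case $n=0$ being trivial.

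*The fan of faces of an $n$-cone $\sigma$.* Here $M=E_\sigma$ and $N=K_\sigma$. Projection along a line $\ell$ through the interior of $\sigma$ identifies $\partial\sigma$ with a complete fan in $V/\ell$, carrying a minimal extension sheaf. Write $A=B[y]$, where $B$ is the polynomial algebra of $V/\ell$ and $y$ is linear.

The module $G=E_{\partial\sigma}$ is free over $B$ by the Theorem. So $0\to N\to M\to G\to0$ stays exact modulo $B^{>0}$, a reduction that we denote by a prime. Since $y$ is injective on $M'$, the snake lemma gives
$$0\to\ker(y|G')\xrightarrow{\ \delta\ }\overline N\to\overline M\to\operatorname{coker}(y|G')\to0 .$$
The map from $\overline M$ is bijective by minimality, so $\delta$ is bijective too. It sends $g$ to the class of $y\tilde g$, where $\tilde g\in M'$ lifts $g$. Hence it has degree 2 and commutes with multiplication by elements of $M$.

The product $\overline M\times\overline N\to\overline N$ is thereby identified with the product of $\operatorname{coker}(y|G')$ and $\ker(y|G')$. By induction, $G'$ is paired perfectly with itself into its one-dimensional top degree $2n-2$, which lies in $\ker(y|G')$. Since $(yf)g=f(yg)$, the cokernel and the kernel of $y$ are dual to each other. This proves a) and b) for $\sigma$.

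*A general fan.* For each cone $\sigma$, part a) in the space $V_\sigma$ says that $h_{K_\sigma}(t)=(-1)^{\dim\sigma}h_{E_\sigma}(t^{-1})$. From (1) and the exactness of $C$, we get
$$h_N(t)=\sum_{\sigma\text{ interior}}h_{K_\sigma}(t)=\sum_{\sigma\text{ interior}}(-1)^{\dim\sigma}h_{E_\sigma}(t^{-1})=(-1)^nh_M(t^{-1}).$$
This is a). Hence $M$ and $N$ have homogeneous bases $(f_i)$ and $(g_i)$ with $\deg f_i+\deg g_i=2n$, and $\det\big(e(f_ig_j)\big)$ has degree zero. It remains to show that this determinant is not zero.

For an $n$-cone $\sigma$, extension by zero embeds $K_\sigma$ into $N$. Call $\sigma$ *good* if $e|K_\sigma\neq0$. By the case of a single cone, $e$ then pairs $E_\sigma$ perfectly with $K_\sigma$. A non-zero element of $M$ is non-zero on some $n$-cone, so it suffices to show that all $n$-cones are good.

Let $p\ne0$ be a polynomial vanishing on all cones of dimension $<n$. For $f\in M$ and $g\in N$, we have $p\,g|_\sigma\in K_\sigma$ and
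$$p\,e(fg)=\sum_{\dim\sigma=n}e\big(f|_\sigma\cdot p\,g|_\sigma\big).\tag{3}$$
Taking $g$ with $e(g)\ne0$ and using $pg=\sum_\sigma p\,g|_\sigma$, we see that some cone is good.

Suppose that a good cone $\sigma$ shares a facet $\tau$ with an $n$-cone that is not good. Take $g=s_\tau(u)\in N$ with $0\ne u\in K_\tau$. Then only $\sigma$ contributes to (3). Since $M$ maps onto $E_\sigma$, the linear form on $E_\sigma$ defined by $p\,g|_\sigma$ is divisible by $p$. Perfectness gives $p\,g|_\sigma\in pK_\sigma$, so $g|_\sigma\in K_\sigma$. This contradicts $g|_\tau=u\ne0$.

The sum of the good cones is therefore a non-zero cycle of $D(o)$. As $D(o)$ is exact, this cycle is the sum of all $n$-cones. ∎
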